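\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[thm]{}
\theoremstyle{remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{thm}
\renewcommand{\labelitemi}{$\circ$}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ob}{\overline{\Omega}}

\title{\textbf{\large GERSTEN'S INJECTIVITY OVER VALUATION RINGS\\
WITHOUT A PRESENTATION LEMMA}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
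\maketitle

\begin{abstract}
Kundu proved that the $K$-groups of a semilocal domain, essentially smooth over an equicharacteristic valuation ring, embed into those of its fraction field. We give a short proof that uses no prior result on the $K$-theory of valuation rings. Alterations of the base show that the kernel vanishes in characteristic $0$ and is $p$-power torsion in characteristic $p$. A simplicial resolution then shows that there is no $p$-torsion. Presentation lemmas, $G$-theory of non-Noetherian rings and topological cyclic homology are not needed. We also give a short proof of the companion theorem for tori, in arbitrary characteristic.
\end{abstract}

\tableofcontents

\section{Gersten's Injectivity beyond Noetherian Rings}

A functor on rings satisfies \emph{Gersten's injectivity} at a semilocal domain $A$ if it carries the inclusion $A\subseteq\Frac(A)$ to an injection. Classically, one asks for this when $A$ is regular. Kundu \cite{Kun24} established it for two kinds of functors when $A$ is essentially smooth over a valuation ring, and this article gives simpler proofs of both results. Let $R$ be a Pr\"ufer domain, for instance a valuation ring. Let $A$ be an integral domain obtained by semilocalising a smooth $R$-algebra, and put $F=\Frac(A)$.

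\begin{thm}[Corollary~\ref{cor:K}]\label{thm:K}
If $R$ contains a field, then $K_n(A)\to K_n(F)$ is injective for every $n$.
\end{thm}

\begin{thm}[Proposition~\ref{prop:H1} and Corollary~\ref{cor:H2}]\label{thm:T}
For every $A$-torus $T$, the map $H^q(A,T)\to H^q(F,T)$ is injective for $q=1$ and $q=2$.
\end{thm}

These statements contain \cite[Theorems~1.1 and~1.2]{Kun24}, as well as their versions over a semilocal Pr\"ufer base \cite[Corollaries~3.12 and~4.7]{Kun24}. The proof of Theorem~\ref{thm:K} occupies \S\S\ref{sec:gen}--\ref{sec:K} and applies to every semilocal domain that is ind-smooth over $R$. The proof of Theorem~\ref{thm:T}, in \S\ref{sec:T}, is independent of it.

\subsection*{Background and Remarks on Theorem~\ref{thm:K}}

The closest earlier work is the following.
\begin{itemize}
\item Quillen \cite{Qui73} treated the case when $R$ is a field. Gillet and Levine \cite{GL87} adapted his method to smooth algebras over discrete valuation rings.
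\item Kelly and Morrow \cite{KM21} treated the case when $A$ is itself a valuation ring. Away from the characteristic $p$ they use alterations. At $p$ they prove that the $K$-groups of a local Cartier smooth ring have no $p$-torsion, by means of the de Rham--Witt complex, topological cyclic homology and the rigidity theorem of \cite{CMM21}. Kim \cite{Kim23} gave a second proof of this fact, also through topological cyclic homology.
\item Kundu \cite{Kun24} reduces Theorem~\ref{thm:K} to the theorem of Kelly and Morrow. The reduction develops gluing and approximation for Pr\"ufer domains, proves a presentation lemma over them, and carries out the argument of Gillet and Levine in the $G$-theory of coherent rings.
\item Bouis and Kundu \cite{BK25} have a short proof of a Nisnevich-local presentation lemma, which yields injectivity statements for henselian local rings. Feld \cite{Fel26} treats henselian local rings with finite invertible coefficients. These results allow mixed characteristic, but they do not contain Theorem~\ref{thm:K}.
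\end{itemize}

We borrow the two-step plan of Kelly and Morrow. Our point is that both steps can be carried out directly for $A$, so that no reduction is needed, and that the second step does not require topological cyclic homology.
\begin{itemize}
\item \emph{Away from $p$} (Proposition~\ref{prop:away}). We descend a generically trivial class to a finitely generated subring of $R$ and alter only the spectrum of this subring. The class then lives on a smooth variety, where Quillen's theorem applies. Since $R$ is Pr\"ufer, the alteration acquires a section over a finite flat extension of $R$ of the same degree, and a transfer concludes.
\item \emph{At $p$} (Proposition~\ref{prop:at}). We resolve $A$ by semilocal ind-smooth $\Fp$-algebras and apply the Geisser--Levine theorem termwise. The resulting spectral sequence is concentrated in one column.
\end{itemize}
The second step combines three known ideas: the observation of Bhatt and Lurie that connective $K$-theory is left Kan extended from smooth algebras \cite[Appendix~A]{EHKSY20}, the induction on differential forms in \cite[\S2.1]{KM21}, and a computation with Hensel's lemma from \cite[\S4]{CMM21}. We prove what we use of each. L\"uders and Morrow \cite{LM21} applied left Kan extension in a related way to the Milnor $K$-theory of local Cartier smooth rings.

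We quote four substantial theorems: the Cartier smoothness of valuation rings (\S\ref{para:cartier}), and the theorems of Quillen, Gabber and Geisser--Levine on varieties over a field (\S\ref{para:inputs}). Cartier smoothness, Quillen's theorem, alterations and the Geisser--Levine theorem already underlie \cite{KM21}, and hence \cite{Kun24}. The intermediate result \cite[Theorem~1.3]{Kun24}, which also concerns mixed characteristic, is neither used nor reproved here.

\subsection*{Background and Remarks on Theorem~\ref{thm:T}}

The analogue of Theorem~\ref{thm:T} for regular semilocal rings is due to Colliot-Th\'el\`ene and Sansuc \cite{CTS87}, and the case of valuation rings to Guo \cite{Guo20}. The theorem itself was obtained independently by Kundu and by Guo and Liu \cite{GL23}. The proof in \cite{Kun24} combines flasque resolutions, purity for torsors, the coniveau spectral sequence and Guo's results. We proceed as follows.
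\begin{itemize}
\item For $H^1$, we use that principal divisors form a lattice-ordered group. A smooth fan then reduces the problem to Hilbert's Theorem~90. This is a variant of the classical argument with permutation modules of divisors, as in \cite{CTS87}.
\item For $H^2(-,\Gm)$, we follow Lieblich's argument with twisted sheaves \cite[\S3.1]{Lie08}, taking a determinant in place of a reflexive hull. Determinants serve a similar purpose in the purity argument of \cite{Kun24}, which follows Gabber and Ramero.
\end{itemize}
A diagram chase then gives the case of $H^2(-,T)$.

\subsection*{Notations and conventions}
\begin{itemize}
\item Rings are commutative. An algebra is \emph{ind-smooth} if it is a filtered colimit of smooth algebras.
\item As in \cite{Kun24}, $K(S)$ is Quillen's connective $K$-theory spectrum. Its homotopy groups commute with filtered colimits of rings. We write $K(S)/p$ for the cofibre of multiplication by $p$.
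\item The residue field at a prime $\mathfrak p$ is $\kappa(\mathfrak p)$. Cohomology of rings is \'etale cohomology.
\item Numbered references to \cite{Kun24} are to the arXiv version of April 2024.
\end{itemize}

\section{Generalities on Pr\"ufer Domains and Cartier Smooth Rings}\label{sec:gen}

This section contains the algebra behind Theorem~\ref{thm:K}. Lemma~\ref{lem:section} is used away from the characteristic, and Lemmas~\ref{lem:cartier} and~\ref{lem:nu} are used at the characteristic.

Recall that a domain is \emph{Pr\"ufer} if its local rings are valuation rings. Over such a domain, torsion-free modules are flat and finitely generated torsion-free modules are projective.

\begin{lem}\label{lem:section}
Let $R$ be a Pr\"ufer domain and let $Y$ be a proper $R$-scheme whose generic fibre is finite of degree $d$. Then $Y$ has a closed subscheme $\Spec(R')$ such that $R'$ is a finite projective $R$-module of rank $d$.
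\end{lem}

\begin{proof}
Let $Z\subseteq Y$ be the schematic closure of the generic fibre. The coordinate ring $C$ of an affine open of $Z$ is a torsion-free, hence flat, $R$-module of rank $\le d$. Thus $\bigwedge^{d+1}_R C$ is both flat and torsion, so it is zero. It follows that $C\otimes_R\kappa(\mathfrak p)$ has dimension $\le d$ over $\kappa(\mathfrak p)$ for every prime $\mathfrak p\subset R$. So $Z$ is proper with finite fibres, and is therefore finite over $R$ \cite[Tag~02LS]{Stacks}. Its coordinate ring $R'$ is a finitely generated torsion-free $R$-module of rank $d$, so it is projective.
\end{proof}

\begin{para}\label{para:cartier}\textbf{Cartier smoothness.}
For an $\Fp$-algebra $S$, put $\Omega^n_S=\Omega^n_{S/\Fp}$ and $\Ob^n_S=\Omega^n_S/d\Omega^{n-1}_S$, so that $\Ob^0_S=\Omega^0_S=S$. The inverse Cartier operator is the natural additive map
\[
C^{-1}\colon\Omega^n_S\to\Ob^n_S,\qquad
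a\,db_1\wedge\dots\wedge db_n\mapsto a^p(b_1\cdots b_n)^{p-1}\,db_1\wedge\dots\wedge db_n .
\]
Writing $1$ for the projection, we set
\[
\nu^n(S)=\ker\bigl(1-C^{-1}\colon\Omega^n_S\to\Ob^n_S\bigr).
\]
Following \cite[\S2]{KM21}, we call $S$ \emph{Cartier smooth} if the cotangent complex $L_{S/\Fp}$ is a flat module placed in degree $0$ and $C^{-1}$ maps $\Omega^n_S$ isomorphically onto $H^n(\Omega^\bullet_S)\subseteq\Ob^n_S$ for all $n\ge0$. The second condition says that the sequences
\begin{equation}\label{eq:cartier}
0\to\Omega^n_S\xrightarrow{C^{-1}}\Ob^n_S\xrightarrow{\ d\ }\Omega^{n+1}_S\to\Ob^{n+1}_S\to0
\end{equation}
are exact. \emph{Every valuation ring of characteristic $p$ is Cartier smooth.} Here the first condition is due to Gabber and Ramero \cite[Theorem~6.5.8(ii) and Corollary~6.5.21]{GR03}, and the second to Gabber \cite[Appendix~A]{KST21}.
\end{para}

The next lemma is well known.

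\begin{lem}\label{lem:cartier}
An ind-smooth algebra over a Pr\"ufer domain $R$ of characteristic $p$ is Cartier smooth. In particular, so is an ind-smooth $\Fp$-algebra.
\end{lem}

\begin{proof}
View $\Omega^\bullet_S$ as a complex of $S$-modules through the Frobenius. Then $C^{-1}\colon\Omega^n_S\to H^n(\Omega^\bullet_S)$ is $S$-linear, and its formation commutes with localisation and \'etale base change, as does that of $L_{S/\Fp}$. Hence Cartier smoothness can be checked on local rings and passes to \'etale algebras. It passes from $S$ to $S[x]=S\otimes_{\Fp}\Fp[x]$ by the K\"unneth formula, and it is stable under filtered colimits. It therefore holds successively for $R$, for \'etale algebras over $R[x_1,\dots,x_m]$, for smooth $R$-algebras and for ind-smooth $R$-algebras.
\end{proof}

\begin{para}\label{para:res}\textbf{The henselian resolution.}
Fix an $\Fp$-algebra $A$. Consider the category of $\Fp$-algebras $P$ equipped with a surjection $P\to A$ whose kernel $I$ makes $(P,I)$ a henselian pair. The forgetful functor to sets equipped with a surjection onto $A$ has a left adjoint. It sends $E$ to the henselisation of the polynomial ring $\Fp[E]$ along the kernel of $\Fp[E]\to A$. The standard simplicial resolution of $A$ attached to this adjunction is an augmented simplicial ring $P_\bullet\to A$ with the following properties.
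\begin{itemize}
\item Each $P_s$ is ind-smooth over $\Fp$ and is henselian along $I_s=\ker(P_s\to A)$.
\item The map $P_\bullet\to A$ is a homotopy equivalence of simplicial sets, because the unit of the adjunction provides an extra degeneracy. Hence the simplicial abelian group $I_\bullet$ is contractible.
\end{itemize}
The ideal $I_s$ lies in the Jacobson radical of $P_s$. So if $A$ is a semilocal domain, then each $P_s$ is semilocal with connected spectrum.
\end{para}

\begin{lem}\label{lem:nu}
If $A$ is Cartier smooth, then $\pi_s(\nu^n(P_\bullet))=0$ for all $s>0$ and $n\ge0$.
\end{lem}

\begin{proof}
We first show that the augmentations
\begin{equation}\label{eq:aug}
\Omega^n_{P_\bullet}\to\Omega^n_A\qquad\text{and}\qquad\Ob^n_{P_\bullet}\to\Ob^n_A
\end{equation}
are quasi-isomorphisms. The left one factors as
\[
\Omega^n_{P_\bullet}\to\Omega^n_{P_\bullet}\otimes_{P_\bullet}A
=\textstyle\bigwedge^n_A(\Omega^1_{P_\bullet}\otimes_{P_\bullet}A)\to\bigwedge^n_A\Omega^1_A .
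\]
The first arrow is a quasi-isomorphism because each $\Omega^n_{P_s}$ is flat over $P_s$ \cite[I.3.3.2]{Ill71}. Since the $P_s$ are ind-smooth, $\Omega^1_{P_\bullet}\otimes_{P_\bullet}A$ computes $L_{A/\Fp}$, so it is a termwise flat resolution of the flat module $\Omega^1_A$. Exterior powers preserve quasi-isomorphisms of termwise flat simplicial modules \cite[I.4.2.2]{Ill71}, so the second arrow is a quasi-isomorphism too. The claim for $\Ob^n$ now follows by induction on $n$, starting from $\Ob^0=\Omega^0$, because \eqref{eq:cartier} is exact for $A$ and for every $P_s$.

The maps \eqref{eq:aug} are termwise surjective, so their kernels $J_\bullet$ and $\overline J_\bullet$ are acyclic. We claim that
\[
1-C^{-1}\colon J_s\to\overline J_s\quad\text{is surjective for every }s.
\]
We have $J_s=I_s\Omega^n_{P_s}+dI_s\wedge\Omega^{n-1}_{P_s}$, and $\overline J_s$ is the image of $J_s$ under the projection, since exact forms lift from $A$ to $P_s$. Modulo exact forms, $da\wedge\eta\equiv-a\,d\eta$. Thus $\overline J_s$ is additively generated by the classes of the forms $a\omega$, with $a\in I_s$ and $\omega=db_1\wedge\dots\wedge db_n$. Given such a form, consider the equation
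\[
x-(b_1\cdots b_n)^{p-1}x^p=a .
\]
Its derivative in $x$ is $1$, so it defines an \'etale $P_s$-algebra, and $x=0$ is a solution modulo $I_s$. As $(P_s,I_s)$ is henselian, there is a solution $x\in I_s$ \cite[Tag~09XI]{Stacks}. Then $x\omega\in J_s$ and $(1-C^{-1})(x\omega)=a\omega$, which proves the claim.

Consequently, $N_\bullet=\ker(1-C^{-1}\colon J_\bullet\to\overline J_\bullet)$ is acyclic. It is also the kernel of $\nu^n(P_\bullet)\to\nu^n(A)$. The quotient $\nu^n(P_\bullet)/N_\bullet$ is thus a simplicial subgroup of a constant simplicial group, so it is constant. The lemma follows.
\end{proof}

\section{Gersten's Injectivity of $K$-theory}\label{sec:K}

We now prove Theorem~\ref{thm:K}. We begin by stating the results on varieties that we use.

\begin{para}\label{para:inputs}\textbf{Three theorems over a field.}
\begin{itemize}
\item[(Q)] (Quillen \cite[\S7, Proposition~5.6 and Theorem~5.11]{Qui73}.) If $S$ is a semilocalisation of a smooth algebra over a field, then the Gersten complex
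\[
0\to K_n(S)\to\bigoplus_{\operatorname{ht}\mathfrak p=0}K_n(\kappa(\mathfrak p))\to\bigoplus_{\operatorname{ht}\mathfrak p=1}K_{n-1}(\kappa(\mathfrak p))\to\cdots
\]
is exact.
\item[(G)] (Gabber \cite[Expos\'e~X, Theorem~2.1]{ILO14}.) Let $R_0$ be a domain of finite type over a perfect field $k$, and let $\ell\ne\operatorname{char}(k)$ be a prime. There are an integral, smooth, quasi-projective $k$-scheme $Y$ and a projective, surjective, generically finite morphism $Y\to\Spec(R_0)$ of degree prime to $\ell$.
\item[(GL)] (Geisser--Levine \cite[\S8]{GL00}.) The $K$-groups of a field of characteristic $p$ have no $p$-torsion. On smooth $\Fp$-schemes, there is a natural isomorphism of Zariski sheaves $\mathcal K_n/p\cong\nu^n$, given on symbols by $d\log$.\footnote{Naturality for arbitrary morphisms can be seen as follows. Up to a universal sign, the isomorphism is induced by the Dennis trace $K_n(S)\to HH_n(S/\Fp)\cong\Omega^n_S$. Indeed, this may be checked at generic points, where $K_n/p$ is generated by symbols.}
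\end{itemize}
\end{para}

\begin{prop}\label{prop:away}
Let $R$ be a Pr\"ufer domain containing a prime field $k$, and let $A$ be a semilocal domain that is ind-smooth over $R$. For every prime $\ell\neq\operatorname{char}(k)$, each element $\alpha$ of the kernel of $K_n(A)\to K_n(\Frac(A))$ is killed by an integer prime to $\ell$.
\end{prop}

\begin{proof}
The class $\alpha$ dies in $K_n(A[1/f])$ for some nonzero $f\in A$. Since $K_n$ commutes with filtered colimits and smooth algebras descend along them, there exist
\begin{itemize}
\item a finitely generated $k$-subalgebra $R_0\subseteq R$,
\item a smooth $R_0$-algebra $A_0$ with an $R_0$-algebra map $A_0\to A$, and
\item lifts $f_0\in A_0$ of $f$ and $\alpha_0\in K_n(A_0)$ of $\alpha$ such that $\alpha_0$ dies in $K_n(A_0[1/f_0])$.
\end{itemize}
Choose $Y\to\Spec(R_0)$ as in (G), of degree $d$ prime to $\ell$. The scheme
\[
X=\Spec(A_0)\times_{\Spec(R_0)}Y
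\]
is smooth and affine over $Y$, so it is smooth and quasi-projective over $k$.

Lemma~\ref{lem:section}, applied to $Y\times_{\Spec(R_0)}\Spec(R)$, gives an $R$-algebra $R'$, finite projective of rank $d$, and an $R_0$-morphism $\Spec(R')\to Y$. Put $A'=A\otimes_RR'$. Since $A$ is semilocal, $A'$ is a free $A$-module of rank $d$. In particular, $A'$ is semilocal and $f$ is a nonzerodivisor in $A'$. The maps from $\Spec(A')$ to $\Spec(A_0)$ and to $Y$ define a morphism
\[
g\colon\Spec(A')\to X .
\]
As $X$ is quasi-projective, the images of the closed points of $\Spec(A')$ lie in a common affine open. Let $S$ be the semilocal ring of $X$ at these images. Then $g$ factors through $\Spec(S)$.

The function $f_0$ is not identically zero on any connected component of $X$ that meets the image of $g$, for otherwise $f$ would kill a nonzero direct factor of $A'$. These components are integral, so $f_0$ is invertible at every generic point of $\Spec(S)$. The image of $\alpha_0$ in $K_n(S)$ therefore vanishes at the generic points, and so is zero by (Q). Hence $\alpha$ dies in $K_n(A')$. Finally, the composite of $K_n(A)\to K_n(A')$ with the transfer $K_n(A')\to K_n(A)$ is multiplication by $[A']=d\in K_0(A)$. Thus $d\alpha=0$.
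\end{proof}

For the prime $p$, we need the standard semilocal form of (GL).

\begin{lem}\label{lem:GL}
For a semilocal, ind-smooth $\Fp$-algebra $P$, there are natural isomorphisms
\[
\pi_n(K(P)/p)\xleftarrow{\ \sim\ }K_n(P)/p\xrightarrow{\ \sim\ }\nu^n(P).
\]
\end{lem}

\begin{proof}
Write $P$ as a filtered colimit of smooth algebras, and semilocalise these at the preimages of the maximal ideals of $P$. This reduces us to the case when $P$ is a semilocalisation of a smooth algebra. By (Q) and (GL), the Gersten complex of $P$ is then an exact complex of groups without $p$-torsion. In particular, $K_{n-1}(P)$ has no $p$-torsion, which gives the left isomorphism. Moreover, the complex stays exact modulo $p$, so
\[
K_n(P)/p=\ker\Bigl(\bigoplus_{\operatorname{ht}\mathfrak p=0}K_n(\kappa(\mathfrak p))/p\to\bigoplus_{\operatorname{ht}\mathfrak p=1}K_{n-1}(\kappa(\mathfrak p))/p\Bigr).
\]
The same formula holds for each local ring of $P$. Hence the right side is $\Gamma(\Spec(P),\mathcal K_n/p)$, which is $\nu^n(P)$ by (GL).
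\end{proof}

\begin{prop}\label{prop:at}
If $A$ is a semilocal, Cartier smooth domain of characteristic $p$, then no $K_n(A)$ has $p$-torsion.
\end{prop}

\begin{proof}
Let $P_\bullet\to A$ be the resolution of \S\ref{para:res}. We first check that the map from the geometric realisation
\begin{equation}\label{eq:real}
|K(P_\bullet)|\to K(A)
\end{equation}
is an equivalence. All the rings involved have $K_0=\mathbb Z$, and $\Omega^\infty$ commutes with realisations of connective spectra. So it suffices to treat the map $|B\GL(P_\bullet)^+|\to B\GL(A)^+$. Since $I_s$ lies in the Jacobson radical, $\GL(P_s)\to\GL(A)$ is surjective with kernel $1+M_\infty(I_s)$, where $M_\infty$ denotes matrices with finitely many nonzero entries. As a simplicial set, $1+M_\infty(I_\bullet)$ is isomorphic to a direct sum of copies of $I_\bullet$, so it is contractible. Thus $|B\GL(P_\bullet)|\to B\GL(A)$ is an equivalence. It follows that $|B\GL(P_\bullet)^+|\to B\GL(A)^+$ is a homology equivalence of connected infinite loop spaces, and hence an equivalence.

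Reducing \eqref{eq:real} modulo $p$ and using Lemma~\ref{lem:GL}, we obtain a first quadrant spectral sequence
\[
E^2_{s,t}=\pi_s(\nu^t(P_\bullet))\ \Longrightarrow\ \pi_{s+t}(K(A)/p).
\]
By Lemma~\ref{lem:nu}, it is concentrated in the column $s=0$. Therefore the map
\[
K_{n+1}(P_0)/p=\pi_{n+1}(K(P_0)/p)\to\pi_{n+1}(K(A)/p)
\]
is surjective. This map factors through $K_{n+1}(A)/p$, so the exact sequence
\[
0\to K_{n+1}(A)/p\to\pi_{n+1}(K(A)/p)\to K_n(A)[p]\to0
\]
shows that $K_n(A)[p]=0$.
\end{proof}

Theorem~\ref{thm:K} is a special case of the following corollary.

\begin{cor}\label{cor:K}
Let $R$ be a Pr\"ufer domain containing a field, and let $A$ be a semilocal domain that is ind-smooth over $R$. Then $K_n(A)\to K_n(\Frac(A))$ is injective for every $n$.
\end{cor}

\begin{proof}
Let $\alpha$ lie in the kernel. By Proposition~\ref{prop:away}, the order of $\alpha$ is finite and has no prime factor other than the characteristic. In characteristic $0$, this means that $\alpha=0$. In characteristic $p$, the ring $A$ is Cartier smooth by Lemma~\ref{lem:cartier}, so $\alpha=0$ by Proposition~\ref{prop:at}.
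\end{proof}

\begin{rems}~
\begin{enumerate}
\item Taking $A=R$ to be a valuation ring recovers \cite[Theorem~3.1]{KM21}.
\item The proof handles all the maximal ideals of $A$ at once. This avoids the passage from valuation rings to semilocal Pr\"ufer domains in the proof of \cite[Corollary~3.12]{Kun24}. There, the vanishing of a map $G(A/aA)\to K(A)$ is inferred from that of its composite with $K(A)\to K(A_{\mathfrak m})$, a step that seems to need a further argument.
\end{enumerate}
\end{rems}

\section{Toral Case via Principal Divisors}\label{sec:T}

In this section we prove Theorem~\ref{thm:T}. Here $R$ is an arbitrary Pr\"ufer domain, $A$ is a domain obtained by semilocalising a smooth $R$-algebra, $F=\Frac(A)$, and $T$ is an $A$-torus. Smoothness enters only through the following facts.

\begin{para}\label{para:reg}\textbf{Finite resolutions and principal divisors.}
Let $B$ be a localisation of a smooth $R$-algebra, for example an \'etale $A$-algebra. Then $B$ is coherent \cite[\S7.3]{Gla89} and has finite flat dimension \cite[Proposition~2.2]{AMM22}. Hence every finitely presented $B$-module has a finite resolution by finite projective modules. By a theorem of Vasconcelos, a coherent local ring with this property is a domain in which any two nonzero elements have a greatest common divisor, or equivalently a least common multiple \cite[\S6.2]{Gla89}. In particular, $B$ is normal.

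Suppose in addition that $B$ is a semilocal domain with fraction field $L$. For nonzero $a,b\in B$, the ideal $aB\cap bB$ is finitely generated by coherence and is locally principal, so it is principal. Thus least common multiples exist in $B$. In other words, the group $L^\times/B^\times$, ordered by divisibility, is \emph{lattice-ordered}: any two elements have a supremum and an infimum.
\end{para}

For a finite group $G$, a \emph{permutation module} is a finite direct sum of modules $\mathbb Z[G/H]$, with $H\subseteq G$ a subgroup.

\begin{lem}\label{lem:fan}
Let a finite group $G$ act linearly on a finite free $\mathbb Z$-module $M$, and by order-preserving automorphisms on a lattice-ordered abelian group $D$. Then every $G$-homomorphism $\varphi\colon M\to D$ factors through a permutation module.
\end{lem}

\begin{proof}
Let $\mathrm{PL}$ be the lattice-ordered group of continuous real functions on $\Hom(M,\mathbb R)$ that are given piecewise by finitely many elements of $M$. By the theorem of Baker and Beynon \cite{Bak68,Bey77}, $\mathrm{PL}$ is the free lattice-ordered abelian group on any basis of $M$. So $\varphi$ extends uniquely to a homomorphism $\mathrm{PL}\to D$ of lattice-ordered groups. By uniqueness, the extension is $G$-equivariant.

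There is a complete, smooth, $G$-stable fan $\Sigma$ in $\Hom(M,\mathbb R)$ \cite[Th\'eor\`eme~1]{CTHS05}. The functions that are given on each cone of $\Sigma$ by an element of $M$ form a $G$-submodule $\Pi$ with $M\subseteq\Pi\subseteq\mathrm{PL}$, so $\varphi$ factors through $\Pi$. Since $\Sigma$ is smooth, evaluation at the primitive generators of the rays identifies $\Pi$ with the group of all $\mathbb Z$-valued functions on the finite $G$-set of rays. This is a permutation module.
\end{proof}

As $A$ is normal, $T$ descends to a Noetherian normal subring of $A$, and so it is split by a connected, finite \'etale, Galois $A$-algebra $B$ \cite[Expos\'e~X, Th\'eor\`eme~5.16]{SGA3}. We fix such a $B$ for the rest of the section and let $G$ be its Galois group. The ring $B$ is a semilocal domain, and its fraction field $L=B\otimes_AF$ is Galois over $F$ with group $G$.

\begin{prop}\label{prop:H1}
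The map $H^1(A,T)\to H^1(F,T)$ is injective.
\end{prop}

\begin{proof}
Let $M$ be the character group of $T_B$, and put $D=L^\times/B^\times$. Since $\Pic(B)=\Pic(L)=0$, the Hochschild--Serre spectral sequence identifies our map with
\[
H^1(G,\Hom(M,B^\times))\to H^1(G,\Hom(M,L^\times)).
\]
Its kernel is the cokernel of $\Hom_G(M,L^\times)\to\Hom_G(M,D)$. So we must lift every $G$-homomorphism $M\to D$ to $L^\times$. By \S\ref{para:reg} and Lemma~\ref{lem:fan}, it suffices to do this with $\mathbb Z[G/H]$ in place of $M$, that is, to show that $(L^\times)^H\to D^H$ is surjective. The cokernel embeds into $H^1(H,B^\times)\subseteq\Pic(B^H)$, which is zero because $B^H$ is semilocal.
\end{proof}

\begin{prop}\label{prop:Br}
The map $H^2(B,\Gm)\to H^2(L,\Gm)$ is injective.
\end{prop}

\begin{proof}
Recall that a twisted sheaf on a $\Gm$-gerbe is a quasi-coherent sheaf on which the inertia group $\Gm$ acts by scalar multiplication. The gerbe is trivial if and only if it carries a twisted line bundle. Over a Noetherian integral base, a coherent twisted sheaf over the generic point extends to a coherent twisted sheaf on the whole gerbe. For both facts, see \cite[\S3.1]{Lie08}.

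Let $\mathcal G$ be a $\Gm$-gerbe over $B$ that is trivial over $L$. By a limit argument, $\mathcal G$ comes from a gerbe over a Noetherian subring $B_0\subseteq B$ that is trivial over $\Frac(B_0)$. We extend a twisted line bundle from $\Frac(B_0)$ to $B_0$ and pull the extension back to $B$. This gives a finitely presented twisted sheaf $\mathcal N$ on $\mathcal G$ of generic rank $1$.

\'Etale locally on $\Spec(B)$, the sheaf $\mathcal N$ is a finitely presented module, so it is perfect by \S\ref{para:reg}. The determinant of a perfect module is a line bundle whose formation is functorial in isomorphisms and compatible with \'etale pullback \cite{KM76}. Hence $\det\mathcal N$ is a line bundle on $\mathcal G$. Multiplication by a unit $u$ on $\mathcal N$ induces multiplication by $u$ on $\det\mathcal N$, as one checks at the generic points, where $\det\mathcal N=\mathcal N$. Thus $\det\mathcal N$ is a twisted line bundle, and $\mathcal G$ is trivial.
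\end{proof}

The following corollary completes the proof of Theorem~\ref{thm:T}.

\begin{cor}\label{cor:H2}
The map $H^2(A,T)\to H^2(F,T)$ is injective.
\end{cor}

\begin{proof}
Consider the exact sequence of $A$-tori $1\to T\to Q\to T'\to1$, where $Q=\operatorname{Res}_{B/A}(T_B)$. If $r$ is the rank of $T$, then $H^q(A,Q)=H^q(B,\Gm)^r$ and $H^q(F,Q)=H^q(L,\Gm)^r$ for all $q$.

Let $\gamma\in H^2(A,T)$ vanish over $F$. By Proposition~\ref{prop:Br}, its image in $H^2(A,Q)$ is zero, so $\gamma$ is the boundary of some $\tau\in H^1(A,T')$. Since $H^1(F,Q)=0$, the boundary map $H^1(F,T')\to H^2(F,T)$ is injective, and so $\tau$ vanishes over $F$. Proposition~\ref{prop:H1}, applied to $T'$, gives $\tau=0$. Hence $\gamma=0$.
\end{proof}

\end{document}
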